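\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\OOO}{\mathcal{O}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\DD}{{\mathbb{D}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\et}{{\mathrm{et}}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Projectively flat tangent bundles]
{Drinfeld level structures and projectively flat tangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In every positive characteristic and every dimension $d\ge 2$
we construct smooth projective varieties whose cotangent bundle
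is a direct sum of $d$ copies of one ample line bundle.
Thus a question of Biswas, which Jahnke and Radloff answered
affirmatively over $\CC$, has a negative answer in characteristic $p$,
and Bogomolov's inequality is optimal for ample strongly semistable
cotangent bundles.
The varieties are strata in the reduction of the Shimura varieties
of Harris and Taylor.
\end{abstract}

\maketitle

\section*{Introduction}

\renewcommand{\thelemma}{\Alph{lemma}}

Let $X$ be a smooth connected projective variety of dimension $d\ge 2$
over an algebraically closed field $k$.
We consider the following condition on its tangent bundle,
which is also known as numerical projective flatness.
\begin{enumerate}
\item[(S)]
For every morphism $g:C\to X$ from a smooth connected projective curve,
the vector bundle $g^*T_X$ is semistable.
\end{enumerate}
It holds if $X$ has a finite \'etale covering by an abelian variety.
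For $k=\CC$, Biswas \cite{Bi} asked whether these are the only examples,
and he showed among other things that there are none with
ample canonical bundle.
Jahnke and Radloff \cite{JR} gave an affirmative answer in general;
for an extension to singular varieties see \cite{GKP}.

We settle the same question in positive characteristic, where as far as
we know it was open. The answer is negative in all characteristics and
dimensions.

\begin{thm}
\label{Th-A}
Assume that $k$ has characteristic $p>0$. For all $d\ge 2$ and all
integers $a_1,\ldots,a_d\ge 0$ there are a smooth connected projective
variety $X$ of dimension $d$ over $k$ and an ample line bundle $L$
on $X$ such that
\[
\Omega_X\cong L^{\otimes p^{a_1}}\oplus\cdots\oplus L^{\otimes p^{a_d}}.
\]
\end{thm}

If all $a_i$ are zero we get $\Omega_X\cong L^{\oplus d}$.
Then (S) holds, and $K_X$ is ample.

The varieties parametrise torsion points of a $p$-divisible group.
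Let $S$ be a smooth $k$-scheme and let $G$ be a $p$-divisible group over $S$
of dimension one and height $n$, with line bundle of invariant
differentials $\omega_G$. We call $G$ \emph{universal} if for each
$s\in S(k)$ its restriction to $\hat\OOO_{S,s}$ is the universal deformation
of $G_s$ in characteristic $p$. For $m\ge 1$ and $1\le d<n$ let
\[
f:Y_{m,d}\to S
\]
be the finite $S$-scheme of Drinfeld bases $(y_1,\ldots,y_n)$ of $G[p^m]$
such that $y_i=0$ for $i>d$.
Theorem \ref{Th-A} rests on the following result;
see Proposition \ref{Pr-Drinfeld}.

\begin{thm}
\label{Th-B}
If $G$ is universal, then $Y=Y_{m,d}$ is smooth of dimension $d$ over $k$,
and the pull-back of invariant differentials under $y_1,\ldots,y_d$
is an isomorphism
\[
(f^*\omega_G)^{\oplus d}\xrightarrow{\ \sim\ }\Omega_Y.
\]
\end{thm}

The reason is that a first order deformation which carries a Drinfeld
basis is trivial. Hence the absolute differentials of $Y$ are the same as
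its differentials relative to $S$, and the latter come from
the group scheme $G[p^m]^d$.
Projective schemes $S$ with a universal $G$ and ample $\omega_G$
are provided by unitary Shimura varieties.

\subsubsection*{Relation with Igusa varieties}

For $n=2$ the scheme $Y_{m,1}$ is a Frobenius twist of an Igusa curve,
and Theorem \ref{Th-B} amounts to the description of its
differentials by Katz and Mazur \cite[Chapter 12]{KM}.
For arbitrary $n$ these schemes occur in the work of Harris and Taylor
\cite{HT}, where a dense open subset is identified with a Frobenius twist
of an Igusa variety of the first kind. Their smoothness, which comes from
Drinfeld's regularity theorem \cite{Dr}, and the inseparability of $f$
are therefore known. What we add is the resulting formula for the cotangent
bundle in higher dimension, its twisted variant, and the geometric
consequences. We prove the properties of $f$ that are needed.

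\subsubsection*{Relation with Chern number inequalities}

If $\Omega_X$ is strongly semistable with respect to an ample divisor $H$,
Bogomolov's inequality \cite[Theorem 3.2]{La1} gives
\begin{equation}
\label{Eq-Bog}
\bigl(2d\,c_2-(d-1)\,c_1^2\bigr)\cdot H^{d-2}\ge 0,
\end{equation}
where $c_i=c_i(\Omega_X)$.
Over $\CC$, if $H=K_X$ is ample, Yau \cite{Ya} proved the stronger bound
\begin{equation}
\label{Eq-Yau}
\bigl(2(d+1)\,c_2-d\,c_1^2\bigr)\cdot K_X^{d-2}\ge 0.
\end{equation}
For surfaces these read $c_1^2\le 4c_2$ and $c_1^2\le 3c_2$.
In characteristic $p\ge 3$ the second inequality holds for minimal surfaces
of general type that lift to $W_2(k)$, by Langer \cite{La2}.
Without liftability $c_1^2/c_2$ is unbounded, as Szpiro \cite{Sz} showed
by Frobenius base change of Kodaira fibrations;
the cotangent bundles of these surfaces are not ample.

Theorem \ref{Th-A} shows that neither semistability nor ampleness of
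$\Omega_X$ can replace liftability. For every $p$ and $d$,
equality in \eqref{Eq-Bog} is attained by varieties with ample strongly
semistable cotangent bundle, and for every $p$ the ratio $c_1^2/c_2$
is unbounded on surfaces with ample cotangent bundle;
see Proposition \ref{Pr-Chern}.

\subsubsection*{Relation with trivial tangent bundles}

When $K_X$ is numerically trivial, (S) means that $T_X$ is numerically flat.
Earlier work in characteristic $p$ concerns this case, which we do not
treat here. Mehta and Srinivas \cite{MS} proved that ordinary varieties with
trivial tangent bundle are \'etale quotients of abelian varieties.
Ejiri and Yoshikawa \cite{EY} obtained the same conclusion for globally
$F$-split varieties with numerically flat tangent bundle;
see also \cite{KW,RS}.
We will see that (S) forces $K_X$ to be nef. Since $(1-p)K_X$ is effective
on a globally $F$-split variety, \cite{EY} implies that the question of
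Biswas has a positive answer for such varieties.

\medskip

In the last section we show that (S) also occurs in Kodaira dimension one
for each odd $d\ge 3$, but not for $d=2$. We do not classify the varieties
which satisfy (S), and we do not know whether their Kodaira dimension can
lie strictly between $1$ and $d$.

\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\section{Subschemes of group schemes}
\label{Se-subschemes}

From now on $k$ is algebraically closed of characteristic $p>0$.
For a $k$-scheme $Z$ of finite type we write $\Omega_Z=\Omega_{Z/k}$,
and $\Fm_z$ denotes the maximal ideal of $\OOO_{Z,z}$.

Let $S$ be a $k$-scheme of finite type and let $H$ be a group scheme of
finite type over $S$ with unit section $e$. We put $\omega_H=e^*\Omega_{H/S}$.
Invariant differentials identify the inverse image of $\omega_H$
on $H$ with $\Omega_{H/S}$.

\begin{lemma}
\label{Le-sub}
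Assume that $\omega_H$ is locally free of rank $d$.
Let $Z\subset H$ be a closed subscheme with projection $f:Z\to S$
such that for every $z\in Z(k)$ the following holds.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item
The ring $\OOO_{Z,z}$ has dimension at least $d$.
\item
The image of $\Fm_{f(z)}$ in $\OOO_{Z,z}$ lies in $\Fm_z^2$.
\end{enumerate}
Then $Z$ is smooth over $k$ of pure dimension $d$, and both natural maps
\[
f^*\omega_H=\Omega_{H/S}|_Z\longrightarrow\Omega_{Z/S}
\longleftarrow\Omega_Z
\]
are isomorphisms.
\end{lemma}

\begin{proof}
Both maps are surjective, and the kernel of the second one is the image of
$f^*\Omega_S$. By (ii) the map $f^*\Omega_S\to\Omega_Z$ is zero on the fibre
at $z$. Hence
\[
\Fm_z/\Fm_z^2=\Omega_Z\otimes k(z)=\Omega_{Z/S}\otimes k(z),
\]
and this space has dimension at most $d$.
By (i) it follows that $\OOO_{Z,z}$ is regular of dimension $d$.
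Thus $Z$ is smooth, and all three sheaves have fibres of dimension $d$ at all
closed points. They are locally free of rank $d$ because $Z$ is reduced,
so the two surjections are bijective.
\end{proof}

\section{The case of Drinfeld level structures}
\label{Se-Drinfeld}

Let $S$ be a smooth $k$-scheme of finite type and let $G$ be a $p$-divisible
group over $S$ of dimension one and height $n\ge 2$.
Since $p$ is zero on $S$, for all $m\ge 1$ we have
$\omega_{G[p^m]}=\omega_G$, and this is a line bundle.

Fix $m\ge 1$ and let $M=(\ZZ/p^m\ZZ)^n$ with standard basis $e_1,\ldots,e_n$.
A level $p^m$ structure on $G$ over an $S$-scheme $T$ is a homomorphism
$\varphi:M\to G[p^m](T)$ such that the $\varphi(v)$ for $v\in M$ form a full
set of sections in the sense of \cite[Section 1.8]{KM}.
The points $y_i=\varphi(e_i)$ are then called a Drinfeld basis.
Level $p^m$ structures are represented by a closed subscheme of the fibre
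power $G[p^m]^n$ over $S$; see \cite[Section II.2]{HT}.
For $1\le d<n$ the additional equations $y_{d+1}=\cdots=y_n=0$ define a
closed subscheme
\[
Y=Y_{m,d}\subset G[p^m]^d.
\]
The projection $f:Y\to S$ is finite.

\begin{prop}
\label{Pr-Drinfeld}
Assume that $G$ is universal. Then $Y\subset G[p^m]^d$ satisfies the
hypotheses of Lemma \ref{Le-sub}. In particular $Y$ is smooth of pure
dimension $d$, and $\Omega_Y\cong(f^*\omega_G)^{\oplus d}$.
If $d=n-1$, then $f$ is surjective.
\end{prop}

For the proof we collect four standard results.
Let $R$ be a local Artin $W(k)$-algebra with residue field $k$, and let
$\Gamma$ be a $p$-divisible group over $R$ of dimension one and height $n$
with connected-\'etale sequence
\[
0\longrightarrow\Gamma^0\longrightarrow\Gamma\longrightarrow
\Gamma^{\et}\longrightarrow 0.
\]
Let $r\ge 1$ be the height of $\Gamma^0$, so that
$\Gamma^{\et}\cong(\QQ_p/\ZZ_p)^{n-r}$. We choose a coordinate $z$ on the
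formal group $\Gamma^0$. It identifies the set $\Gamma^0(R)$ with the maximal
ideal $\Fm_R$, and multiplication by $p$ with a power series
$[p](z)=pz+\cdots$.

\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item
A homomorphism $\varphi:M\to\Gamma[p^m](R)$ is a level $p^m$ structure if
and only if the induced map $M\to\Gamma^{\et}[p^m](R)$ is surjective and
the polynomial
\[
P(z)=\prod_{v\in M^0[p]}(z-z_v)
\]
generates the same ideal of $R[[z]]$ as $[p](z)$. Here $M^0$ is the kernel
of the induced map, a direct summand of $M$ of rank $r$, and $z_v\in\Fm_R$
is the coordinate of $\varphi(v)$ for $v\in M^0$.
See \cite[\S 4]{Dr} and \cite[Section II.2]{HT}.
\item
Let $\varphi_k$ be a level $p^m$ structure on $\Gamma_k$.
The deformations of $(\Gamma_k,\varphi_k)$ to local Artin $W(k)$-algebras
are pro-represented by a regular local ring of dimension $n$.
See \cite[Propositions 4.3 and 4.5]{Dr}.
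\item
The universal deformation of $\Gamma^0_k$ in characteristic $p$ is defined
over a ring $k[[u_1,\ldots,u_{r-1}]]$, and the parameters can be chosen
such that
\[
[p](z)\equiv u_iz^{p^i}\mod(u_1,\ldots,u_{i-1},z^{p^i+1})
\]
for $1\le i<r$. See \cite{LT}.
\item
The group $\Ext^1_R(\QQ_p/\ZZ_p,\Gamma^0)$ is isomorphic to $\Gamma^0(R)$.
See the proof of \cite[Proposition 4.5]{Dr}.
\end{enumerate}

\begin{lemma}
\label{Le-rigid}
Assume that $R$ is a $k$-algebra and that one of the following holds.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item
$R=k[\varepsilon]$ is the ring of dual numbers.
\item
We have $x^{p^{m-1}}=0$ for all $x\in\Fm_R$.
\end{enumerate}
If $\Gamma$ admits a level $p^m$ structure $\varphi$, then $\Gamma$ is the
trivial deformation of $\Gamma_k$.
\end{lemma}

\begin{proof}
Since $R$ has characteristic $p$, the series $[p](z)$ lies in $R[[z^p]]$,
and its $a$-th iterate is divisible by $z^{p^a}$.
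Thus $\Gamma^0(R)$ is annihilated by $p$ in case (i) and by $p^{m-1}$ in
case (ii).

We claim that $P(z)=z^{p^r}$.
In case (ii) this holds because $M^0[p]=p^{m-1}M^0$ is mapped to zero by
$\varphi$. In case (i) we have
\[
P(z)=z^{p^r}-cz^{p^r-1}
\]
for some $c\in\Fm_R$, and $[p](z)=u(z)P(z)$ with a unit $u(z)$ by (a).
The coefficient of $z^{p^r-1}$ in $[p](z)$ is $-u(0)c$.
It vanishes since $p^r-1$ is prime to $p$, so $c=0$ as claimed.

Hence $z^{p^r}$ divides $[p](z)$, a property which is independent of the
coordinate. By (c) and induction on $i$, the homomorphism to $R$ that
classifies $\Gamma^0$ sends each $u_i$ to zero.
Thus $\Gamma^0$ is the trivial deformation of $\Gamma^0_k$.

Next we consider the class of $\Gamma$ in the middle term of the exact
sequence
\[
\Ext^1_R(\Gamma^{\et},\Gamma^0)\xrightarrow{\ p^m\ }
\Ext^1_R(\Gamma^{\et},\Gamma^0)\longrightarrow
\Ext^1_R(\Gamma^{\et}[p^m],\Gamma^0).
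\]
The restriction of $\varphi$ to a complement of $M^0$ in $M$ lifts the
inclusion $\Gamma^{\et}[p^m]\to\Gamma^{\et}$ to a homomorphism with values
in $\Gamma$. So the class of $\Gamma$ is divisible by $p^m$.
By (d) the group $\Ext^1_R(\Gamma^{\et},\Gamma^0)\cong\Gamma^0(R)^{n-r}$ is
annihilated by $p^m$, and the connected-\'etale sequence splits.
The splitting reduces to the unique splitting over $k$, so the deformation
$\Gamma$ is trivial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pr-Drinfeld}]
Let $x\in Y(k)$ with image $s\in S(k)$, and let $\varphi_x$ be the
corresponding level structure on $G_s$.
A tangent vector of $Y$ at $x$ gives a deformation of $G_s$ over
$k[\varepsilon]$ with a level $p^m$ structure. This deformation is trivial by
Lemma \ref{Le-rigid}. Since $G$ is universal, the tangent vector maps to
zero in $S$. This proves condition (ii) of Lemma \ref{Le-sub}.

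Let $D$ be the deformation ring of $(G_s,\varphi_x)$ as in (b).
For $i>d$ we have $e_i\in M^0$, and the condition $\varphi(e_i)=0$ is given
by the single equation $z_{e_i}=0$. The ring
\[
D'=D/(z_{e_{d+1}},\ldots,z_{e_n})
\]
has dimension at least $n-(n-d)=d$.
Over every Artinian quotient of $D'$ we have $z_v=0$ for the two elements
$v=0$ and $v=p^{m-1}e_n$ of $M^0[p]$. By (a) it follows that $z^2$ divides
$[p](z)$, so $p=0$ in $D'$.
Thus $D'$ pro-represents the deformations of $(G_s,\varphi_x)$ to local
Artin $k$-algebras which satisfy $\varphi(e_i)=0$ for $i>d$.
Since $G$ is universal, $D'$ is isomorphic to $\hat\OOO_{Y,x}$.
This proves condition (i).

Finally let $d=n-1$ and $s\in S(k)$. By (a) with $R=k$, every surjection
$M\to G_s[p^m](k)$ is a level structure. The target is free over
$\ZZ/p^m\ZZ$ of rank at most $n-1$, so there is a surjection which
annihilates $e_n$. Hence $f$ is surjective.
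\end{proof}

\section{A variant with Frobenius twists}
\label{Se-twists}

Let $G$ over $S$ and $Y=Y_{m,d}$ be as in Section \ref{Se-Drinfeld},
with $G$ universal. Let $a_1,\ldots,a_d$ be integers with
$0\le a_i\le m-2$. We denote by $F^a:G\to G^{(p^a)}$ the relative
Frobenius, and we consider the finite morphism
\[
j=(F^{a_1}y_1,\ldots,F^{a_d}y_d):Y\longrightarrow
H=G^{(p^{a_1})}[p^m]\times_S\cdots\times_SG^{(p^{a_d})}[p^m].
\]
Here $\omega_H$ is the direct sum of the line bundles
$\omega_G^{\otimes p^{a_i}}$.
Let $Z\subset H$ be the scheme-theoretic image of $j$, and let $L$ be the
inverse image of $\omega_G$ on $Z$.

\begin{prop}
\label{Pr-twists}
The scheme $Z$ is finite over $S$ and smooth over $k$ of pure dimension $d$,
and $\Omega_Z\cong L^{\otimes p^{a_1}}\oplus\cdots\oplus
L^{\otimes p^{a_d}}$.
\end{prop}

Put $q=p^{m-1}$. For a point $x\in Y(k)$ with image $s\in S(k)$ we write
$R=\hat\OOO_{Y,x}$ and $R_0=\hat\OOO_{S,s}$.

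\begin{lemma}
\label{Le-power}
The image of $R_0$ in $R$ consists of $q$-th powers.
\end{lemma}

\begin{proof}
The $q$-th powers form a closed subring of the power series ring $R$.
So it suffices to consider the inverse image $g$ of a function defined near
$s$. Choose a neighbourhood $U$ of $x$ on which $g$ is defined and which has
\'etale coordinates $w_1,\ldots,w_d$ vanishing at $x$.
Let $\partial_i^{[b]}$ be the associated Hasse derivatives.

For $x'\in U(k)$ we can apply Lemma \ref{Le-rigid} (ii) to the quotient of
$\OOO_{Y,x'}$ by the ideal generated by the elements $(w_i-w_i(x'))^q$.
Since $G$ is universal, $g-g(x')$ lies in this ideal.
The value of $\partial_i^{[b]}g$ at $x'$ is the coefficient of
$(w_i-w_i(x'))^b$ in the expansion of $g$ at $x'$, so it is zero for $0<b<q$.
As $x'$ is arbitrary and $U$ is reduced, we get $\partial_i^{[b]}g=0$
on $U$ for $0<b<q$.

Suppose that the expansion of $g$ at $x$ contains a monomial in which the
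exponent $\beta$ of $w_i$ is not divisible by $q$. Let $b<q$ be the largest
power of $p$ dividing $\beta$. Then $\binom\beta b$ is prime to $p$, so
$\partial_i^{[b]}g\ne 0$, a contradiction.
Thus $g$ lies in $k[[w_1^q,\ldots,w_d^q]]$, which is the ring of $q$-th
powers because $k$ is perfect.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pr-twists}]
The scheme $Z$ is finite over $S$ because this holds for $H$.
We verify the hypotheses of Lemma \ref{Le-sub} at the point $j(x)$.
The morphism $j$ is a closed immersion followed by a finite universal
homeomorphism. Thus $Y\to Z$ is finite and bijective, and
$R'=\hat\OOO_{Z,j(x)}$ is the image of $\hat\OOO_{H,j(x)}$ in $R$.

Let $B_i$ be the complete local ring of $G[p^m]$ at $y_i(x)$. It is finite
over $R_0$. Its special fibre is isomorphic by translation to the ring of
$G_s^0[p^m]$, a quotient of $k[[z]]$. By Nakayama's lemma we have
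$B_i=R_0[z_i]$ for an element $z_i$ of the maximal ideal.
Let $t_i\in R$ be the image of $z_i$. Since $Y$ is closed in $G[p^m]^d$,
the $t_i$ generate $R$ as an $R_0$-algebra. By Proposition \ref{Pr-Drinfeld}
the ring $R$ is regular of dimension $d$, and the maximal ideal of $R_0$
maps into $\Fm_R^2$. Hence $R=k[[t_1,\ldots,t_d]]$.

The image of the relative Frobenius $B_i^{(p^{a_i})}\to B_i$ is the
$R_0$-algebra generated by the $p^{a_i}$-th power of $z_i$.
Therefore $R'$ is generated over $R_0$ by the elements
$t_i'=t_i^{p^{a_i}}$. By Lemma \ref{Le-power} the image of $R_0$ lies in
$k[[t_1^q,\ldots,t_d^q]]$, and $q$ is divisible by $p^{a_i+1}$ for all $i$.
Since $R'$ is complete, it follows that
\[
R'=k[[t_1',\ldots,t_d']]
\]
and that the maximal ideal of $R_0$ maps into $\Fm_{R'}^2$.
So Lemma \ref{Le-sub} applies.
\end{proof}

\section{Projective base schemes}
\label{Se-Shimura}

It remains to find a projective $S$. We recall the construction of
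\cite{Ko,HT} in the simplest case.

\begin{prop}
\label{Pr-Shimura}
For each $n\ge 2$ there are a non-empty smooth projective $k$-scheme $S$
and a universal $p$-divisible group $G$ over $S$ of dimension one and height
$n$ such that $\omega_G$ is ample.
\end{prop}

\begin{proof}
Let $E$ be an imaginary quadratic field in which $p$ splits, and let
$\ell\ne p$ be another split prime. Let $B$ be the central division algebra
of degree $n$ over $E$ with invariants $1/n$ and $-1/n$ at the two places
over $\ell$ and with invariant zero elsewhere.
Its corestriction to $\QQ$ is trivial, so $B$ has an involution $*$ of the
second kind, which can be chosen positive.
Let $\OOO_B$ be an order stable under $*$ with
$\OOO_B\otimes\ZZ_p\cong M_n(\ZZ_p)\times M_n(\ZZ_p)$.
A non-zero element $\beta\in B$ with $\beta^*=-\beta$ defines an alternating
form
\[
\langle x,y\rangle=\Tr_{B/\QQ}(x\beta y^*)
\]
on the left $B$-module $V=B$, where $\Tr$ is the reduced trace.
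By weak approximation in the $\QQ$-vector space $B^{*=-1}$ we can choose
$\beta$ such that it is a unit of $\OOO_B\otimes\ZZ_p$ and such that the
associated real unitary group has signature $(1,n-1)$.

These data, together with a sufficiently small level prime to $p$, define a
moduli scheme of abelian schemes $A$ of dimension $n^2$ with an action of
$\OOO_B$, a polarisation of degree prime to $p$, and a level structure.
By \cite[Section 5]{Ko} it is smooth over the localisation at $p$ of the ring
of integers of the reflex field, and it is projective because $\End_B(V)$ is
a division algebra. Its generic fibre contains a Shimura variety.
Hence its fibre $S$ over $k$ is smooth, projective, and non-empty.

The action of $\OOO_B\otimes\ZZ_p$ and the polarisation give a decomposition
\[
A[p^\infty]\cong G^n\times(G^\vee)^n
\]
over $S$, where $G$ has height $n$ and, by the signature condition,
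dimension one. By the Serre--Tate theorem, deformations of a point of $S$
are equivalent to deformations of the fibre of $G$;
cf.\ \cite[Section III.4]{HT}. Thus $G$ is universal.

The Hodge line bundle $\det\omega_A$ is ample on the projective scheme $S$;
see \cite[Theorem 7.2.4.1]{Lan}. We have
\[
\det\omega_A\cong(\omega_G\otimes\det\omega_{G^\vee})^{\otimes n}.
\]
Let $\DD$ be the value at $S$ of the contravariant Dieudonn\'e crystal of
$G$. Its Hodge filtration and its conjugate filtration \cite{BBM} are exact
sequences of vector bundles
\begin{gather*}
0\longrightarrow\omega_G\longrightarrow\DD\longrightarrow
\Lie(G^\vee)\longrightarrow 0,\\
0\longrightarrow\Lie(G^\vee)^{(p)}\longrightarrow\DD\longrightarrow
\omega_G^{(p)}\longrightarrow 0.
\end{gather*}
So $\det\DD\cong\omega_G\otimes(\det\omega_{G^\vee})^{-1}$ is isomorphic to
its own $p$-th power, and thus it is torsion. It follows that $\det\omega_A$
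and $\omega_G^{\otimes 2n}$ differ by a torsion line bundle, and $\omega_G$
is ample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-A}]
Take $S$ and $G$ as in Proposition \ref{Pr-Shimura} with $n=d+1$, and
choose $m$ such that $m\ge a_i+2$ for all $i$.
The scheme $Y_{m,d}$ is non-empty by Proposition \ref{Pr-Drinfeld}, so the
same holds for the scheme $Z$ of Proposition \ref{Pr-twists}.
Since $Z$ is finite over $S$, it is projective, and $L$ is ample.
Every connected component $X$ of $Z$ has the required properties.
\end{proof}

\section{Chern numbers and liftings}
\label{Se-Chern}

Part (i) of the next proposition applies in particular to all connected
components of the schemes $Y_{m,d}$ with $d\ge 2$ over the Shimura varieties
of Section \ref{Se-Shimura}.

\begin{prop}
\label{Pr-Chern}
Let $X$ be a smooth connected projective variety of dimension $d\ge 2$
over $k$, and let $L$ be an ample line bundle on $X$.
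\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item
Assume that $\Omega_X\cong L^{\oplus d}$. Then $\Omega_X$ is ample and
strongly semistable for every polarisation, \eqref{Eq-Bog} is an equality,
and \eqref{Eq-Yau} fails. The variety $X$ has no smooth proper lifting to
$W_2(k)$ or to a discrete valuation ring of characteristic zero.
\item
Assume that $d=2$ and $\Omega_X\cong L\oplus L^{\otimes p^a}$.
Then $\Omega_X$ is ample, and $c_1^2/c_2=p^a+2+p^{-a}$.
\end{enumerate}
\end{prop}

\begin{proof}
A direct sum of ample line bundles is ample.
In (i), every Frobenius pull-back of $\Omega_X$ is a direct sum of copies of
one line bundle and is therefore semistable.
We have $c_1=dL$ and $c_2=\binom d2L^2$, which gives
\[
2d\,c_2-(d-1)\,c_1^2=0;\qquad
\bigl(2(d+1)\,c_2-d\,c_1^2\bigr)\cdot K_X^{d-2}=-d^{\,d-1}L^d<0.
\]
The generic fibre of a smooth proper lifting to a discrete valuation ring
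has ample canonical bundle and the same Chern numbers as $X$.
In characteristic zero this contradicts \cite{Ya}.
If $X$ lifts to $W_2(k)$, then $H^j(X,\Omega_X^i\otimes L^{-1})$ vanishes for
$i+j<\min(d,p)$ by \cite[Corollaire 2.8]{DI}. This is false for
$(i,j)=(1,0)$ since $\Omega_X\otimes L^{-1}$ is free.
In (ii) we have $c_1=(1+p^a)L$ and $c_2=p^aL^2$.
\end{proof}

\begin{rmk}
\label{Re-Bott}
The role of the characteristic is visible in the following classical
argument; cf.\ \cite{Be}. Assume that $T_X=T_1\oplus\cdots\oplus T_d$ with
$T_i\cong L^{-1}$ and $d\ge 2$, over any algebraically closed field.
For each $i$ choose $j\ne i$. The $T_j$-component of the bracket
$[\xi,\eta]$ of local sections $\xi$ of $T_i$ and $\eta$ of $T_j$ is
$\OOO_X$-linear in $\xi$ and satisfies the Leibniz rule in $\eta$.
These partial connections add up to a connection on $L^{-1}$.
Hence the degree of $L$ on every curve is zero in the ground field.
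In characteristic zero $L$ is numerically trivial, while in characteristic
$p$ one only obtains that all these degrees are divisible by $p$.
\end{rmk}

\section{Other Kodaira dimensions}
\label{Se-Kodaira}

We return to condition (S). The next proposition shows that a surface
which satisfies (S) and whose canonical class is not numerically trivial
must be canonically polarised, as our examples are.

\begin{prop}
\label{Pr-nef}
Let $X$ be a smooth connected projective variety of dimension $d\ge 2$ over
$k$ which satisfies \textup{(S)}. Then $K_X$ is nef, and $X$ contains no
rational curve. If $d=2$, then $K_X$ is numerically trivial or ample.
\end{prop}

\begin{proof}
The first part is proved as over $\CC$; cf.\ \cite{Bi}.
Let $g:\PP^1\to X$ be the normalisation of a rational curve $C$.
By (S) we have $g^*T_X\cong\OOO(b)^{\oplus d}$, and $b\ge 2$ because the
differential $\OOO(2)\to g^*T_X$ is non-zero.
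So $-K_X\cdot C\ge 2d>d+1$. If $K_X$ is not nef, there is a rational curve
with $-K_X\cdot C\le d+1$ by \cite[Theorem 1.4]{Mo}, which is impossible.
Hence $K_X$ is nef, and then no rational curve exists.

Let $d=2$. By the classification of surfaces \cite{Ba}, the Kodaira dimension
of $X$ is non-negative. If it is $0$, then $K_X$ is numerically trivial.
If it is $2$, then $K_X$ is ample since there are no rational curves.
Assume that it is $1$. Then there is a genus one fibration $X\to B$ such that
$K_X$ is numerically a positive rational multiple of a fibre.
The generic fibre is smooth since there are no rational curves.

Choose a finite covering $B'\to B$ of smooth projective curves such that the
generic fibre becomes an elliptic curve with a full level $N$ structure for
some $N\ge 3$ prime to $p$. Let $X'$ be the normalisation of $X\times_BB'$,
and let $\mathcal E\to B'$ be the relatively minimal model of its generic
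fibre. A singular fibre of $\mathcal E$ consists of rational curves.
The same would then hold for the corresponding fibres of a resolution of
$X'$ and of $X'$ itself, which is impossible since $X'$ is finite over $X$.
So $\mathcal E$ is an elliptic curve over $B'$ with level $N$ structure.
It is constant because the modular curve is affine, say
$\mathcal E=E\times B'$.

We obtain a rational map $g:E\times B'\dashrightarrow X$ which maps a general
fibre isomorphically to a fibre of $X$. For general $e\in E(k)$ it is defined
along $C=\{e\}\times B'$, and its differential in the direction of $E$ is a
non-zero section of $g^*T_X|_C$. This bundle has negative degree since
$C$ dominates $B$. So it is not semistable, contrary to (S).
\end{proof}

In higher dimension there are further possibilities.

\begin{prop}
\label{Pr-kappa1}
For each odd $d\ge 3$ there is a smooth connected projective variety of
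dimension $d$ and Kodaira dimension one over $k$ which satisfies \textup{(S)}.
\end{prop}

\begin{proof}
Choose an indefinite quaternion division algebra over $\QQ$ which is split at
$p$. Let $S$ be the fibre over $k$ of the associated Shimura curve for a
sufficiently small level prime to $p$, and let $A\to S$ be the universal
abelian surface; see \cite{Bu}. The curve $S$ is smooth and projective, and
$A[p^\infty]\cong G\times G$, where $G$ has dimension one and height two and
is universal by the Serre--Tate theorem.
We have $\omega_A\cong\omega_G^{\oplus 2}$, so $\omega_G$ is ample as in
the proof of Proposition \ref{Pr-Shimura}.

Let $Y$ be a connected component of $Y_{1,1}$. Write $d=2r+1$, let
$\pi:X\to Y$ be the $r$-th fibre power of the abelian scheme $A\times_SY$,
and let $L=\pi^*f^*\omega_G$. By Proposition \ref{Pr-Drinfeld} we have
$\pi^*\Omega_Y\cong L$. Thus the cotangent sequence of $\pi$ reads
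\[
0\longrightarrow L\longrightarrow\Omega_X\longrightarrow
L^{\oplus 2r}\longrightarrow 0.
\]
On any curve, an iterated extension of line bundles of equal degree is
semistable, so (S) holds. The canonical bundle $L^{\otimes d}$ is the inverse
image of an ample line bundle on the curve $Y$, so $X$ has Kodaira dimension
one.
\end{proof}

\end{document}
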